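# Notes on the Threshold for Pseudo Entropy Amplification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the real part of pseudo entropy is amplified, and by how much. For any two states of a finite-dimensional system, we derive an exact formula for its average over their relative phase. Either the spectrum of the reduced transition matrix is independent of the overlap, or this average diverges as a rational power of the inverse overlap. For random states we obtain the Page curve of pseudo entropy at every overlap, and find a third-order transition. We then study BTZ microstates of entropy $S_0$ in the standard random-state model of a microcanonical window. For an interval covering a fraction $f$ of the circle, amplification begins at overlap $e^{-\eta_*(f)S_0}$, and we compute $\eta_*$ exactly. This overlap is exponentially larger than the scale $e^{-S_0/2}$ suggested by the weak value of the area operator. At $f=1/2$, a polynomially small overlap suffices.

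## 1 Introduction and Summary

Entanglement entropy connects quantum information with geometry through the Ryu–Takayanagi formula [1]. Pseudo entropy [2] extends this connection to a pair of non-orthogonal states in $\mathcal H_A\otimes\mathcal H_B$:

$$
S(\tau)=-\mathrm{Tr}\,\tau\log\tau,\qquad \tau=\frac{\mathrm{Tr}_B|\psi\rangle\langle\varphi|}{\langle\varphi|\psi\rangle}.
$$

We use the principal branch of the logarithm and study the real part. It equals $\sum_jF(\lambda_j)$, where $\lambda_j$ are the eigenvalues of $\tau$ and $F(\lambda)=-\mathrm{Re}(\lambda\log\lambda)$. The function $F$ is continuous on all of $\mathbb C$, including the cut.

Ishiyama, Kojima, Matsui and Tamaoka [3] considered states of the form

$$
|\psi\rangle=|\chi\rangle+\epsilon|\varphi\rangle,\qquad \varphi,\chi\ \text{orthonormal}. \tag{1}
$$

Any two distinct non-orthogonal states can be written this way, and their normalized overlap is $\gamma=|\epsilon|/\sqrt{1+|\epsilon|^2}$. For qubits and a free CFT, those authors found that pseudo entropy diverges as $\epsilon\to0$, as a weak value does. They proposed a heuristic eigenstate criterion for the absence of this *amplification*. They also argued that heavy states of a holographic CFT are not amplified until $\epsilon$ is non-perturbatively small. That argument identifies pseudo entropy with the weak value of the area operator, whose off-diagonal elements are of order $e^{-S_0/2}$ under the eigenstate thermalization hypothesis (ETH). A non-perturbative treatment was left open.

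Several later results bear on this problem. Amplification for linear combinations of CFT operators was studied in [4]. Sum rules [5] express integer pseudo Rényi entropies through ordinary ones. Analytic continuation does the same for $S(\tau)$, provided the spectrum avoids the cut of the logarithm [6]. Independent random states were examined in [2, 7], and their pseudo entropy was found to deviate strongly from the Page curve [7]. A related entropy was computed for Ginibre eigenvectors from a shifted circular law [8]. On the mathematical side, the closest result is the limiting spectrum of a product of two correlated Gaussian matrices [9]. To our knowledge, none of these works gives a necessary and sufficient criterion for amplification, or its threshold for black hole microstates.

Our main results are the following.

* For arbitrary states, Theorem 1 gives an exact formula for the phase-averaged amplification, with a sharp dimension-independent bound. Theorem 2 gives a necessary and sufficient criterion and the rate of divergence.
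* For arbitrary $\varphi$ and random $\chi$, Theorem 3 computes the pseudo entropy at every $\epsilon$, with a finite-size error bound. Theorem 4 evaluates the resulting Page curve.
* In the random-state model of BTZ microstates, Theorem 5 locates the threshold at $|\epsilon|=e^{-\eta_*S_0}$, where $\eta_*(1-f)=\eta_*(f)$ and

$$
\eta_*(f)=\begin{cases}1-\frac12\sqrt{1+8f}, & 0<f\le\frac14,\\[3pt] 1-2\sqrt{f(1-f)}, & \frac14\le f\le\frac12 .\end{cases} \tag{2}
$$

Since $\eta_*<1/2$, there is an exponentially wide range of overlaps in which the weak value of the area is not amplified but the pseudo entropy is exponentially large.

Section 2 treats general finite-dimensional systems and section 3 treats random states. Section 4 applies the results to black holes. Section 5 discusses their scope and some open questions.

## 2 Amplification in Finite-Dimensional Systems

For the states (1),

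$$
\tau=\rho+\frac M\epsilon,\qquad \rho=\mathrm{Tr}_B|\varphi\rangle\langle\varphi|,\qquad M=\mathrm{Tr}_B|\chi\rangle\langle\varphi|,\qquad \mathrm{Tr}\,M=0 .
$$

Throughout the paper we write

$$
\delta S=\mathrm{Re}\,S(\tau)-S(\rho),\qquad y=1/|\epsilon|,\qquad d=\mathrm{rank}\,\rho .
$$

An overline denotes the average over the phase of $\epsilon$. We set $x^+=\max(x,0)$ and $\log^+x=(\log x)^+$. The operator, trace and Hilbert–Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$.

### An exact formula

The function $F$ is subharmonic, and its Laplacian is supported on the negative real axis. This makes Jensen's formula applicable. Subharmonic functions of eigenvalues are a known tool in operator theory; see for example Kalton [10].

**Theorem 1.** *Let $\mu_j(t)$ be the eigenvalues of $(\rho+t)^{-1}M$ for $t>0$. Then*

$$
\delta S=\int_0^\infty\log\left|\det\left(1+\epsilon^{-1}(\rho+t)^{-1}M\right)\right|dt, \tag{3}
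$$

$$
\overline{\delta S}=\int_0^\infty\sum_j\log^+\big(y|\mu_j(t)|\big)\,dt\ \le\ y\|M\|_1 . \tag{4}
$$

*In particular, with $\epsilon_c=\sup_{t,j}|\mu_j(t)|$, the average vanishes for $|\epsilon|\ge\epsilon_c$ and is strictly positive for $|\epsilon|<\epsilon_c$.*

*Proof.* Direct integration gives, uniformly for bounded $\lambda\in\mathbb C$,

$$
\int_0^R\log|\lambda+t|\,dt=F(\lambda)+R\log R-R+(1+\log R)\,\mathrm{Re}\,\lambda+O(1/R).
$$

Sum this over the eigenvalues of $\tau$ and subtract the same sum for $\rho$. The traces agree, so the divergent terms cancel and (3) follows.

Now average over the phase before sending $R\to\infty$. Jensen's formula says that the average of $\log|1+ae^{i\theta}|$ is $\log^+|a|$, which gives the equality in (4).

The singular values of $(\rho+t)^{-1}M$ are at most $s_j/t$, where $s_j$ are those of $M$. By Weyl's product inequality, the integrand in (4) is at most $\sum_j\log^+(ys_j/t)$. This integrates to $y\sum_js_j$. The last statement follows from continuity of the eigenvalues in $t$. ∎

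For the Bell states $\chi=\Phi^+$, $\varphi=\Phi^-$ used in [3], we have $\mu_\pm=\pm1/(1+2t)$. Hence $\epsilon_c=1$, and $\overline{\delta S}=y-1-\log y$ for $y\ge1$. Here $\|M\|_1=1$, so the constant in the bound (4) is optimal.

The norm $\|M\|_1$ is the off-diagonal quantity that appears in subsystem ETH [11, 12]. Any bound on it therefore bounds the averaged amplification, with no factor depending on the Hilbert space dimension.

### Criterion for amplification

Let $e_k(z)$, for $1\le k\le d$, be the $k$-th elementary symmetric function of the eigenvalues of $\rho+zM$. It is a nonzero polynomial of degree at most $k$. The higher symmetric functions vanish because $\tau$ has rank at most $d$. Define

$$
\nu=\max_{1\le k\le d}\frac{\deg e_k}{k}.
$$

**Theorem 2.** *If $\nu=0$, then $\tau$ and $\rho$ have the same spectrum for every $\epsilon$, so the pseudo entropy and all pseudo Rényi entropies are independent of $\epsilon$. Otherwise $1/d\le\nu\le1$, and there is a constant $C_0>0$ such that*

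$$
\overline{\delta S}=\big(C_0+o(1)\big)\,|\epsilon|^{-\nu}\qquad(\epsilon\to0). \tag{5}
$$

*We have $\nu=1$ exactly when $M$ is not nilpotent. In that case $C_0$ is the sum of the moduli of the eigenvalues of $M$.*

*Proof.* The case $\nu=0$ is immediate. Suppose $\nu>0$ and put $z=1/\epsilon=ye^{i\theta}$.

The symmetric functions of the eigenvalues of $y^{-\nu}e^{-i\nu\theta}\tau$ are $e_k(z)/z^{\nu k}$. As $y\to\infty$ they converge, uniformly in $\theta$, to constants that are not all zero. Hence these eigenvalues converge to numbers $c_j$ that are not all zero.

For $a>0$ we have $F(a\lambda)=aF(\lambda)-a\log a\,\mathrm{Re}\,\lambda$. Together with $\mathrm{Tr}\,\tau=1$, this gives

$$
y^{-\nu}\,\mathrm{Re}\,S(\tau)\longrightarrow\sum_jF(c_je^{i\nu\theta})
$$

uniformly in $\theta$. Average over $\theta\in[0,2\pi k]$, with $k$ chosen so that $\nu k$ is an integer. The average of $F$ on the circle of radius $r$ is $\frac r{2\pi}\int_{-\pi}^\pi\theta\sin\theta\,d\theta=r$. This proves (5) with $C_0=\sum_j|c_j|$.

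Finally, the coefficient of $z^k$ in $e_k(z)$ is the $k$-th symmetric function of the eigenvalues of $M$, which gives the last two claims. ∎

The eigenstate condition of [3] is a special case of $\nu=0$. Indeed, $\tau|\psi\rangle=\alpha|\psi\rangle$ implies $\tau^2=\alpha\tau$, so all nonzero eigenvalues equal $1/k$ for some integer $k$. If this holds for every $\epsilon$, the spectrum is constant by continuity.

That condition is not necessary. Suppose $\varphi$ and $\chi$ are eigenstates of an additive charge $Q_A+Q_B$ with different eigenvalues. Conjugation by $e^{i\theta Q_A}$ fixes $\rho$ and rotates the phase of $M$. Each polynomial $e_k(z)$ is then rotation invariant, hence constant. An example is $\varphi=\Phi^+$, $\chi=|01\rangle$, for which $\psi$ is not an eigenstate of $\tau$.

Fractional exponents also occur, which is impossible for the weak value of a fixed operator. Take $0<p<1/2$ and

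$$
|\varphi\rangle=\sqrt p\,|00\rangle+\sqrt{1-p}\,|11\rangle,\qquad |\chi\rangle\propto(|0\rangle+|1\rangle)\big(\sqrt{1-p}\,|0\rangle-\sqrt p\,|1\rangle\big).
$$

Then $\det(\rho+zM)$ has degree one, so $\nu=1/2$.

### What the replica trick misses

For every real $n>0$,

$$
\overline{\mathrm{Re}\,\mathrm{Tr}\,\tau^n}-\mathrm{Tr}\,\rho^n=\frac{n\sin\pi n}{\pi}\int_0^\infty t^{n-1}\sum_j\log^+\big(y|\mu_j(t)|\big)\,dt. \tag{6}
$$

For $0<n<1$, this follows from Jensen's formula and the identity

$$
\mathrm{Re}\,\lambda^n=\frac{n\sin\pi n}{\pi}\int_0^\infty t^{n-1}\log|1+\lambda/t|\,dt .
$$

The sum in (6) vanishes for $t>y\|M\|$ and grows at most logarithmically as $t\to0$. Both sides are therefore analytic in $n>0$, and (6) extends to this whole range.

The right-hand side vanishes at every positive integer, yet its derivative at $n=1$ is $-\overline{\delta S}$. So the averaged integer moments contain no information about amplification in any ensemble that is invariant under the phase of $\chi$. This accounts for the equality of averaged integer moments noticed for independent Haar states in [2]. We will work with (3) instead of replicas.

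## 3 Amplification for Random States

With section 4 in mind, we allow several sectors:

$$
\mathcal H=\bigoplus_{\alpha=1}^J\mathcal H_{A,\alpha}\otimes\mathcal H_{B,\alpha},\qquad D=\dim\mathcal H\ge2,\qquad N=D-1. \tag{7}
$$

The subspaces $\mathcal H_{A,\alpha}\subset\mathcal H_A$ are mutually orthogonal, and likewise for $B$.

Fix a unit vector $\varphi\in\mathcal H$, so that $\rho=\bigoplus_\alpha\rho_\alpha$. Let $\rho_\alpha$ have trace $P_\alpha$, rank $m_\alpha$ and nonzero eigenvalues $p_i$. Sectors with $P_\alpha=0$ are omitted from all sums. Define

$$
L(b)=\frac12\max_{u\ge0}\Big[\sum_i\log(1+ub_i^2)-u\Big],\qquad b_i(t)=\frac{y\sqrt{p_i/N}}{p_i+t},
$$

$$
\mathcal L_\alpha(y)=\int_0^\infty L(b(t))\,dt,\qquad \Gamma_\alpha=m_\alpha\sqrt{P_\alpha/N},\qquad w=\sum_\alpha m_\alpha\|\rho_\alpha\|.
$$

In $\mathcal L_\alpha$, the index $i$ runs over sector $\alpha$. The number $w\ge1$ measures how far the sectors are from having flat spectra. The letter $C$ denotes absolute constants.

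**Theorem 3.** *Let $\chi$ be a Haar random unit vector of $\mathcal H$ orthogonal to $\varphi$. For every $\epsilon\ne0$,*

$$
\mathbb E\,\Big|\delta S-\sum_\alpha\mathcal L_\alpha(y)\Big|\le C\,\frac{w+\sqrt J\log 2d}{|\epsilon|\sqrt D}. \tag{8}
$$

*Moreover, $0\le\mathcal L_\alpha(y)\le\Gamma_\alpha y$.*

This is a statement about typical states at a fixed value of $\epsilon$. The error has the scale $1/(|\epsilon|\sqrt D)$ of the ETH term kept in [3]. The main term $\sum_\alpha\mathcal L_\alpha$ is absent from that estimate.

### A determinant estimate

We need a finite-size form of the variational formula for Gaussian determinants, whose large-size limit is familiar from free probability [13]. The proof uses known ideas: the diffusion equation for the regularized determinant [14], a Hamilton–Jacobi interpolation in the manner of Guerra [15], and an expansion in minors as in [16].

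**Lemma 1.** *Let $B=\mathrm{diag}(b_1,\dots,b_m)>0$, and let $v$ be an $m\times m$ matrix with $\|v\|_2\le1$. Let $G_v$ be a centered circular complex Gaussian matrix with $\mathbb E\,G_{ij}G_{kl}^*=\delta_{ik}\delta_{jl}-v_{ij}v_{kl}^*$.*

*(a) With $\sigma=1-\|v\|^2$, we have $\mathbb E\log|\det(1+BG_v)|\ge L(\sqrt\sigma\,b)$.*

*(b) Let $Q_k(X)$ be the part of $\det(1+BX)$ that is homogeneous of degree $k$ in $X$. Then*

$$
\mathbb E|Q_k(G_0)|^2\le\Big(\sum_ib_i^2\Big)^k,\qquad \sum_{k=0}^m\mathbb E|Q_k(G_0)|^2\le(m+1)^2e^{2L(b)}.
$$

*Proof.* (a) Put $H=B^{-1}+\sqrt s\,G_v$. For $\zeta>0$, define

$$
\Phi(s,\zeta)=\mathbb E\log\det(HH^\dagger+\zeta^2),\qquad R=(HH^\dagger+\zeta^2)^{-1},\qquad R'=(H^\dagger H+\zeta^2)^{-1}.
$$

Under $H\to H+zV$, the derivative $\partial_z\partial_{z^*}$ of the log-determinant at $z=0$ is $\zeta^2\,\mathrm{Tr}(RVR'V^\dagger)$. We also have $\mathrm{Tr}R=\mathrm{Tr}R'$ and $\partial_\zeta\Phi=2\zeta\,\mathbb E\,\mathrm{Tr}R$. Gaussian integration by parts then gives

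$$
\partial_s\Phi=\zeta^2\,\mathbb E\big[(\mathrm{Tr}R)^2-\mathrm{Tr}(RvR'v^\dagger)\big]\ge\sigma\zeta^2\,\mathbb E(\mathrm{Tr}R)^2\ge\frac\sigma4(\partial_\zeta\Phi)^2 .
$$

Fix $u\ge0$ and $\delta>0$, and follow the path $\zeta(s)=\delta+(1-s)\sqrt{\sigma u}$. Completing the square shows that $d\Phi/ds\ge-u$ along it. Hence

$$
\Phi(1,\delta)\ge\log\det(B^{-2}+\sigma u)-u .
$$

Send $\delta\downarrow0$ by monotone convergence, add $\log\det B^2$, and maximize over $u$.

(b) Distinct principal minors of $G_0$ are orthogonal, and a minor of size $k$ has second moment $k!$. Thus $\mathbb E|Q_k|^2=k!\,E_k$, where $E_k$ is the $k$-th elementary symmetric function of the $b_i^2$. This gives the first bound.

Taking $u=k$ in the definition of $L$ gives $E_kk^ke^{-k}\le e^{2L}$. For $k\ge1$ we have $k!\le e\sqrt k\,k^ke^{-k}$. The sum is therefore at most $(1+em^{3/2})e^{2L}\le(m+1)^2e^{2L}$. ∎

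### Proof of Theorem 3

The law of $\chi$ is invariant under phases, so we may take $\epsilon=1/y>0$. Let $X_\alpha=(\sqrt N\chi_{ij})$ be the $m_\alpha\times m_\alpha$ matrix of components of $\sqrt N\chi$ in the Schmidt basis of $\varphi$ in sector $\alpha$. The matrix $M$ annihilates $\ker\rho$, and $M_{ij}=\chi_{ij}\sqrt{p_j}$. Hence (3) becomes

$$
\delta S=\int_0^\infty\sum_\alpha Y_\alpha(t)\,dt,\qquad Y_\alpha(t)=\log|\det(1+B_\alpha(t)X_\alpha)|,
$$

where $B_\alpha(t)=\mathrm{diag}(b_i(t))$. Put $\Delta=\delta S-\sum_\alpha\mathcal L_\alpha$. Since $\mathbb E|\Delta|=2\,\mathbb E\Delta^+-\mathbb E\Delta$, it suffices to bound $\mathbb E\Delta$ from below and $\mathbb E\Delta^+$ from above.

Let $r>0$ be independent of $\chi$, with $Nr^2$ Gamma distributed with shape $N$ and unit scale. Then $r\sqrt N\chi$ is a standard Gaussian vector in $\varphi^\perp$. Consequently $rX_\alpha$ has the law of $G_v$ with $v=\rho_\alpha^{1/2}$. Also $\mathbb Er^2=1$ and $\mathbb E|r-1|\le\mathbb E|r^2-1|\le N^{-1/2}$.

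*Step 1: the mean.* Let $a_\alpha(y)=\int_0^\infty\mathbb EY_\alpha\,dt$. By phase invariance, this is the expectation of an integral of the form (4), and $\mathbb E\,\delta S=\sum_\alpha a_\alpha$. The singular value argument of Theorem 1 gives

$$
0\le a_\alpha(y)\le\frac y{\sqrt N}\,\mathbb E\|X_\alpha\rho_\alpha^{1/2}\|_1\le y\sqrt{\frac{P_\alpha}N}\ \mathbb E\|X_\alpha\|_2\le\Gamma_\alpha y .
$$

The same argument with $G_0$ in place of $X_\alpha$, combined with Lemma 1(a), proves $0\le\mathcal L_\alpha\le\Gamma_\alpha y$.

Both $a_\alpha$ and $\mathcal L_\alpha$ are nondecreasing and convex in $\log y$. Any such function $g$ with $0\le g\le\Gamma_\alpha y$ satisfies $yg'(y)\le g(ey)-g(y)\le e\Gamma_\alpha y$. So both are Lipschitz with constant $e\Gamma_\alpha$.

Lemma 1(a) gives $\mathbb E\,a_\alpha(ry)\ge\mathcal L_\alpha\big(y\sqrt{1-\|\rho_\alpha\|}\big)$. Applying the Lipschitz bound to each side,

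$$
a_\alpha(y)\ge\mathcal L_\alpha(y)-e\Gamma_\alpha y\big(N^{-1/2}+\|\rho_\alpha\|\big).
$$

Since $\sum_\alpha m_\alpha^2\le D$, the Cauchy–Schwarz inequality gives $\sum_\alpha\Gamma_\alpha\le\sqrt2$. We also have $\sum_\alpha\Gamma_\alpha\|\rho_\alpha\|\le w/\sqrt N$. Therefore

$$
\mathbb E\Delta\ge-e(\sqrt2+w)\,y/\sqrt N. \tag{9}
$$

*Step 2: upward fluctuations.* We first transfer Lemma 1(b) to $X_\alpha$. We have $\mathbb Er^{2k}\ge1$. Also $G_0$ has the law of $G_v+\xi v$, with $\xi$ an independent standard complex Gaussian, and $Q_k(G_v)=\mathbb E_\xi Q_k(G_v+\xi v)$. Hence

$$
\mathbb E|Q_k(X_\alpha)|^2\le\mathbb E|Q_k(G_v)|^2\le\mathbb E|Q_k(G_0)|^2 .
$$

Terms of different degree are orthogonal by phase invariance.

We split the $t$ integral in sector $\alpha$ at $T_\alpha=T\sqrt{P_\alpha}$, where $T=y\sqrt{2/N}$. For $t<T_\alpha$, concavity of the logarithm and Lemma 1(b) give

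$$
\mathbb E(Y_\alpha-L)^+\le\tfrac12\log\big(1+\mathbb Ee^{2(Y_\alpha-L)}\big)\le\log(m_\alpha+2).
$$

For $t>T_\alpha$, we have $\beta:=\sum_ib_i^2\le T_\alpha^2/(2t^2)\le1/2$. The inequality $\log|z|\le\mathrm{Re}(z-1)+\frac12|z-1|^2$ then gives

$$
\mathbb E(Y_\alpha-\mathrm{Re}\,Q_1)^+\le\Big(\sum_{k\ge2}\beta^k\Big)^{1/2}+\frac12\sum_{k\ge1}\beta^k\le3\beta .
$$

The integral of this over $t>T_\alpha$ is at most $3T_\alpha/2$.

It remains to integrate the linear terms $Q_1=y\sum_i\sqrt{p_i}\,\chi_{ii}/(p_i+t)$ over $t>T_\alpha$ and to sum over sectors. Because $\sum_{\alpha,i}\sqrt{p_i}\,\chi_{ii}=\langle\varphi|\chi\rangle=0$, the result converges and equals

$$
Z=-y\sum_{\alpha,i}\sqrt{p_i}\,\chi_{ii}\log\frac{p_i+T\sqrt{P_\alpha}}{1+T}.
$$

The argument of the logarithm lies in $[p_i,1]$. Thus

$$
\mathbb E|Z|^2\le\frac{y^2}N\sum_{\alpha,i}p_i\log^2p_i\le\frac{Cy^2}N\log^22d .
$$

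Using $L\ge0$ and $\sum_\alpha\sqrt{P_\alpha}\le\sqrt J$, we conclude that

$$
\mathbb E\Delta^+\le\mathbb E|Z|+\sum_\alpha T_\alpha\Big(\log(m_\alpha+2)+\frac32\Big)\le Cy\sqrt{\frac JN}\,\log2d .
$$

Together with (9), this proves (8). ∎

### Page curve of pseudo entropy

Let $\omega_\alpha$ be the empirical distribution of the rescaled eigenvalues $x_i=m_\alpha p_i/P_\alpha$, which has mean one. Rescaling $t$ and $u$ gives

$$
\mathcal L_\alpha=P_\alpha\,\ell(\omega_\alpha,\kappa_\alpha),\qquad \kappa_\alpha=y\Gamma_\alpha/P_\alpha, \tag{10}
$$

where

$$
\ell(\omega,\kappa)=\frac12\int_0^\infty dt\,\max_{u\ge0}\left[\int\log\Big(1+\frac{ux}{(x+t)^2}\Big)d\omega(x)-\frac u{\kappa^2}\right].
$$

This functional is stable under changes of $\omega$:

$$
|\ell(\omega,\kappa)-\ell(\omega',\kappa)|\le\frac{\pi\kappa}2\,\mathrm{dist}(\omega,\omega'),\qquad \mathrm{dist}(\omega,\omega')=\int_0^\infty\big|(\omega-\omega')([0,r^2])\big|\,dr. \tag{11}
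$$

To prove this, note that the maximum is attained at some $u\le\kappa^2$. For such $u$, the derivative of the logarithm with respect to $r=\sqrt x$ has modulus at most $2\kappa^2r/(t^2+\kappa^2r^2)$. The $t$ integral of this bound is $\pi\kappa$. An integration by parts in $r$ gives (11).

Now let $\varphi$ also be Haar random. We use three standard facts [17, 18].

1. An $m\times n$ standard Gaussian matrix has mean squared operator norm at most $C(m+n)$. In (7), this implies $\mathbb Ew\le C$.
2. For a Haar state in $\mathbb C^m\otimes\mathbb C^n$ with $m\to\infty$ and $m/n\to q\in[0,1]$, the rescaled Schmidt spectrum converges weakly in probability to the Marchenko–Pastur law $\omega_q$, with $\omega_0=\delta_1$. The function $h(a)=\int\frac x{x+a}\,d\omega_q$ is a decreasing bijection from $(0,\infty)$ to $(0,1)$, with inverse

$$
a=\frac{(1-h)(1-qh)}h. \tag{12}
$$

3. In the same limit, $\mathbb E\,|S(\rho)-\log m+q/2|\to0$.

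All these measures have mean one, so weak convergence implies convergence in $\mathrm{dist}$, which is bounded by 2. Passing to subsequences on which $m/n$ converges shows that $\mathbb E\,\mathrm{dist}(\omega,\omega_{m/n})\to0$ as $m\to\infty$, uniformly in $n\ge m$. The third fact is uniform in the same sense.

**Lemma 2.** *Let $K^2=\kappa^2+q$ and $I_q(W)=\int_0^Wr^2\sqrt{1-q+qr^2}\,dr$. Then $\ell(\omega_q,\kappa)=\mathcal G_q(K)$, where $\mathcal G_q(K)=0$ for $K\le1$, and for $K>1$*

$$
\mathcal G_q(K)=\frac{2\kappa^2}K\,I_q\Big(\frac{K-1}\kappa\Big)-\log K-\frac{4(1+q)K-1-6q-q^2}{2\kappa^2}+\frac{3+q}2. \tag{13}
$$

*Moreover, $\mathcal G_q(K)\ge K/4-3$.*

*Proof.* The expression maximized in $\ell$ is strictly concave in $u$. Call its maximizer $u(t)$. Factor $(x+t)^2+ux=(x+a)(x+b)$ with $a\ge b>0$, so that $ab=t^2$ and $u=a+b-2t$. By (12), the stationarity condition is

$$
\frac1{\kappa^2}=\int\frac{x\,d\omega_q}{(x+a)(x+b)}=\frac{h(b)-h(a)}{a-b}=\left(\frac1{h(a)h(b)}-q\right)^{-1}.
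$$

This says that $h(a)h(b)=K^{-2}$. For $K\le1$ there is no solution, so $u(t)=0$ and $\ell=0$.

For $K>1$, label the solutions by $s=K^2(1-h(a))(1-h(b))\in(0,(K-1)^2]$. Equation (12) gives

$$
t=\frac1K\sqrt{s\big((1-q)\kappa^2+qs\big)},\qquad a+b=\Big(1+\frac q{K^2}\Big)(K^2+1-s)-2(1+q).
$$

As $s$ increases, $t$ increases from $0$ to $t_*=(K-1)(K-q)/K$, where $a=b=t_*$. For larger $t$ we have $u(t)=0$. Integrating by parts and substituting $s=\kappa^2r^2$, we find

$$
\int_0^\infty u(t)\,dt=t_*^2+\Big(1+\frac q{K^2}\Big)\frac{2\kappa^4}K\,I_q(W),\qquad W=\frac{K-1}\kappa .
$$

By the envelope theorem, $d\ell/dK=K\kappa^{-4}\int u\,dt$. Now use $dW/dK=(K-q)/\kappa^3$ and $\sqrt{1-q+qW^2}=(K-q)/\kappa$. Integrating from $K=1$ gives

$$
\ell=\frac{2\kappa^2}K\,I_q(W)-\int_1^K\frac{(k-1)^2(k-q)^2}{k\,(k^2-q)^2}\,dk .
$$

Evaluating the last integral yields (13).

For the lower bound, note that the last integrand is at most $1/k$. Since $W\le1$, we also have $I_q(W)\ge W^4/4$. Hence $\mathcal G_q\ge\frac K2(1-1/K)^4-\log K\ge K/4-3$. ∎

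**Theorem 4.** *Let $\varphi,\chi$ be a Haar random orthonormal pair in $\mathbb C^{d_A}\otimes\mathbb C^{d_B}$, with $q=d_A/d_B\le1$. Let $\gamma$ be the normalized overlap of $\psi$ and $\varphi$, and put $K=\sqrt q/\gamma$. As $d_A\to\infty$, uniformly in $d_B$ and $\gamma$,*

$$
\frac1{1+K}\ \mathbb E\,\Big|\mathrm{Re}\,S(\tau)-\Big(\log d_A-\frac q2+\mathcal G_q(K)\Big)\Big|\longrightarrow0. \tag{14}
$$

*Proof.* Apply Theorem 3 with $J=1$. Put $\kappa=y\sqrt q$, so that $\kappa^2+q=q/\gamma^2=K^2$. After averaging over $\varphi$, the error in (8) is $O(\kappa\log(2d_A)/d_A)$.

In (10) we have $\kappa_1=\kappa\sqrt{D/N}$. By the Lipschitz bound of Step 1, replacing $\kappa_1$ by $\kappa$ costs $O(\kappa/D)$. By (11), replacing the empirical spectrum by $\omega_q$ costs $o(\kappa)$ in expectation. Lemma 2 and the third fact above complete the proof. ∎

The two extreme cases of (13) are

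$$
\mathcal G_0(K)=\frac{2K}3-\log K-\frac12-\frac1{6K^2},\qquad \mathcal G_1(K)=\frac12\Big(K-\frac1K\Big)-\log K .
$$

The pseudo entropy thus keeps Page's value until the overlap falls to

$$
\gamma_c=\sqrt{d_A/d_B}. \tag{15}
$$

Just beyond this point, $\mathcal G_q\sim(K-1)^3/3$ for $q<1$, so the transition is of third order. The value (15) agrees with the correlation at which the origin enters the limiting spectrum of the non-Hermitian Wishart ensemble [9].

For large $K$, we have $\mathcal G_q=2I_q(1)K-\log K+O(1)$. Since (14) is uniform in $\gamma$, it also covers two independent Haar states, the ensemble of [2, 7]. There $\gamma^2$ has the Beta$(1,D-1)$ distribution, so $\mathbb EK\sim\sqrt\pi\,d_A$ and

$$
\mathbb E\,\mathrm{Re}\,S(\tau)=\big(2\sqrt\pi\,I_q(1)+o(1)\big)\,d_A .
$$

For equal halves the coefficient is $\sqrt\pi/2$.

## 4 (Non-)amplification for Black Hole Microstates

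Fixed-area microstates with two competing extremal surfaces, of areas $\mathcal A_1$ and $\mathcal A_2$, are commonly modeled by Haar states with dimensions $e^{\mathcal A_1/4G_N}$ and $e^{\mathcal A_2/4G_N}$ [12, 19]. In that model, (15) reads

$$
\gamma_c=\exp\Big(-\frac{|\mathcal A_1-\mathcal A_2|}{8G_N}\Big).
$$

The area operator is a constant here, so its weak value cannot depend on $\epsilon$ at all. The threshold involves the difference of the two areas, whereas the ETH scale $D^{-1/2}$ involves their sum.

For a general microstate the areas fluctuate, and rare sectors turn out to control the threshold. We consider a large BTZ black hole of entropy $S_0$, in the volume-law regime discussed in [3]. Let $A$ cover a fixed fraction $f\in(0,1)$ of the circle. If $A$ carries a fraction $x$ of the energy, the Cardy formula assigns entropies $S_0s_A$ and $S_0s_B$ to the two regions, where

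$$
s_A(x)=\sqrt{fx},\qquad s_B(x)=\sqrt{(1-f)(1-x)} .
$$

We adopt the random-state description of chaotic microstates [20], which has been applied to holography in [12, 21]. This is the physical assumption of the present section.

**Model.** *The microcanonical window is the space (7), with $J=e^{o(S_0)}$ energy bins $x_\alpha$ that become dense in $[0,1]$. Uniformly in $\alpha$, the dimensions of the factors satisfy*

$$
\log d_{A,\alpha}=S_0s_A(x_\alpha)+o(S_0),\qquad \log d_{B,\alpha}=S_0s_B(x_\alpha)+o(S_0).
$$

*The microstates $\varphi,\chi$ are a Haar random orthonormal pair in this space.*

The maximum of $s_A+s_B$ is 1, attained at $x=f$, so $D=e^{S_0+o(S_0)}$.

**Theorem 5.** *In this model, let $|\epsilon|=e^{-\eta S_0}$ with $\eta\ge0$ fixed, and let $S_0\to\infty$. Let $\eta_*$ be given by (2).*

*(a) If $\eta<\eta_*$, then $\mathbb E|\delta S|\le e^{-(\eta_*-\eta)S_0+o(S_0)}$.*

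*(b) If $\eta>\eta_*$, then $\delta S=e^{(\eta-\eta_*)S_0+o(S_0)}$ with probability tending to one.*

*Proof.* Almost surely $m_\alpha=\min(d_{A,\alpha},d_{B,\alpha})$. The weight $P_\alpha$ is Beta distributed, with mean $d_{A,\alpha}d_{B,\alpha}/D$ and relative variance at most $1/(d_{A,\alpha}d_{B,\alpha})$. Hence

$$
\mathbb E\,\Gamma_\alpha\le e^{(g(x_\alpha)-1)S_0+o(S_0)},\qquad g=\tfrac32\min(s_A,s_B)+\tfrac12\max(s_A,s_B). \tag{16}
$$

In any given sector whose dimension diverges, $\Gamma_\alpha$ attains this exponent with probability tending to one.

We next show that $\max g=1-\eta_*$. By symmetry we may take $f\le1/2$. We have $s_A\le s_B$ exactly when $x\le1-f$.

* For $x\ge1-f$, we have $g=(s_A+3s_B)/2$. This concave function peaks at $x=f/(9-8f)<1-f$, so it decreases on the range considered.
* For $x\le1-f$, we have $g=(3s_A+s_B)/2$. By Cauchy–Schwarz, this concave function peaks at $x=9f/(1+8f)$ with value $\frac12\sqrt{1+8f}$. The peak lies in the allowed range exactly when $f\le1/4$. Otherwise the maximum is at $x=1-f$ and equals $2\sqrt{f(1-f)}$.

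This gives (2), and in particular $\eta_*<1/2$.

Since $\mathbb Ew\le C$, the error in (8), averaged over $\varphi$, is at most $e^{(\eta-1/2)S_0+o(S_0)}$. The bound $\mathcal L_\alpha\le y\Gamma_\alpha$ and (16) then give

$$
\mathbb E|\delta S|\le e^{(\eta-\eta_*)S_0+o(S_0)} .
$$

This proves (a). By Markov's inequality, it also proves the upper bound in (b).

For the lower bound, choose a sector whose $x_\alpha$ tends to the maximizer of $g$. Both of its dimensions are exponentially large, and the normalized projection of $\varphi$ onto it is Haar random. By (10), (11) and Lemma 2, with probability tending to one,

$$
\mathcal L_\alpha\ge\big(\tfrac14-o(1)\big)\,y\Gamma_\alpha-3. \tag{17}
$$

Here $y\Gamma_\alpha=e^{(\eta-\eta_*)S_0+o(S_0)}$. The other sectors contribute nonnegative terms. The error in (8) is exponentially smaller than $y\Gamma_\alpha$, with probability tending to one, because $\eta_*<1/2$. ∎

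### Comparison with the weak value of the area

For any fixed operator $O$, the model gives $\mathbb E|\langle\varphi|O|\chi\rangle|^2\le\|O\|^2/(D-1)$. So the off-diagonal suppression assumed in [3] does hold for an area operator of norm $O(S_0)$. Its weak value differs from its expectation value in $\varphi$ by at most $e^{(\eta-1/2)S_0+o(S_0)}$. In the range

$$
\eta_*(f)<\eta<\tfrac12 ,
$$

this correction is exponentially small, while $\delta S$ is exponentially large. For a quarter of the circle, $\eta_*=1-\sqrt3/2\approx0.134$. The ETH exponent is recovered only for very small intervals, where $\eta_*=\frac12-2f+O(f^2)$.

For $f\ne1/2$, Theorem 5 establishes the qualitative non-amplification claim of [3] within the model and gives its exact exponential range.

At $f=1/2$ the claim does not hold. Suppose that $J$ is polynomial in $S_0$, and that the bins are chosen symmetrically so that the largest sector has $d_{A,\alpha}=d_{B,\alpha}$. That sector has $\Gamma_\alpha\ge(1-o(1))/J$. Then (8) and (17) give

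$$
\delta S\ge\frac1{5J|\epsilon|}-3
$$

with probability tending to one. An overlap $|\epsilon|\ll1/(JS_0)$, which is only polynomially small, already makes the pseudo entropy much larger than $S_0$.

## 5 Discussion

We have shown that the phase-averaged pseudo entropy exceeds the entanglement entropy exactly when eigenvalues of the transition matrix have reached the negative real axis at some larger overlap. This leads to a complete criterion for amplification in finite dimensions, to the Page curve (14), and to the black hole threshold (2). The effect is invisible to averaged integer replicas, and it sets in long before the weak value of the area changes.

Theorems 1–4 involve no physical assumptions. Theorem 5 is proved for the random-state model, which we have not derived from a particular CFT. That model describes typical states in one microcanonical window. Individual Virasoro primaries obey further constraints, which may change the weights of the rare sectors and hence the exponent. Determining those weights is the natural next step for the primaries considered in [3].

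The extension to higher dimensions requires only a change of the functions $s_A$ and $s_B$. The proof of Theorem 5 gives $\eta_*=1-\max g$ for any continuous nonnegative entropy functions with $\max(s_A+s_B)=1$ and $\max g>1/2$.

Our results concern the real part on the principal branch. The imaginary part, and entropies defined by continuation along a path in $\epsilon$, remain to be studied. Since the bound (4) does not involve the dimension, it would also be interesting to define $\overline{\delta S}$ directly in continuum field theory.
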